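\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\usepackage[skip=7pt plus2pt]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tmr}{tmr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\codim}{codim}
\newcommand\F{\mathbb{F}}

\title{On the least inversion number of a dijoin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inverting a set of vertices in an oriented graph $D$ reverses all the edges inside that set, and $\inv(D)$ is the least number of inversions that make $D$ acyclic. Behague, Johnston, Morrison and Ogden proved that if $\inv(D_1)=\inv(D_2)=k\ge1$, then the dijoin $D_1\to D_2$ has inversion number at least $k+1$. We improve this to $k+(\frac12-o(1))(\log_2k)^2$, with a corresponding bound when the two inversion numbers differ. Known constructions show that the gain over $k$ cannot exceed $O(\sqrt{k\log k})$. The main step uses Euler tours to show that every $n$-vertex tournament has inversion number at most $n-(\frac12-o(1))(\log_2n)^2$, improving the bound $n-\log_2(n+1)$. We also prove that the inversion number of a join of any number of oriented graphs is at least half the sum of their inversion numbers, and we find the least possible value asymptotically when the number of factors is fixed.
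\end{abstract}

\section{Introduction}

Let $D$ be an oriented graph. To \emph{invert} a set $X\subseteq V(D)$ is to reverse every edge with both ends in $X$. The \emph{inversion number} $\inv(D)$ is the least number of inversions after which no directed cycle remains. Its study goes back to Belkhechine~\cite{Bel} and to Belkhechine, Bouaziz, Boudabbous and Pouzet~\cite{BBBP}. All logarithms below are to base $2$.

The \emph{dijoin} $D_1\to D_2$ consists of disjoint copies of $D_1$ and $D_2$, together with an edge from each vertex of $D_1$ to each vertex of $D_2$. It satisfies
\[
\max\{\inv(D_1),\inv(D_2)\}\le\inv(D_1\to D_2)\le\inv(D_1)+\inv(D_2).
\]
Bang-Jensen, Costa Ferreira da Silva and Havet~\cite{BCH} conjectured that the upper bound is always attained. Counterexamples in which it is missed by one were found by Alon, Powierski, Savery, Scott and Wilmer~\cite{APSSW} and by Aubian, Havet, H\"orsch, Klingelhoefer, Nisse, Rambaud and Vermande~\cite{AHHKNRV}. Recently, Behague and Cromwell~\cite{BC} and Williams~\cite{Wil} showed that the inversion number can even be close to the lower bound. They found tournaments with $\inv(D_1),\inv(D_2)\ge k$ and
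\begin{equation}\label{eq:construction}
\inv(D_1\to D_2)\le k+O\big(\sqrt{k\log k}\big).
\end{equation}

In the other direction, Behague, Johnston, Morrison and Ogden~\cite{BJMO} answered a question from~\cite{AHHKNRV} by proving that $\inv(D_1\to D_2)\ge k+1$ whenever $\inv(D_1)=\inv(D_2)=k\ge1$. Wang, Yang and Lu~\cite{WYL} and Behague and Gaudart-Wifling~\cite{BG} then dealt with dijoins in which one factor has inversion number $1$ or $2$, respectively. As far as we know, no general lower bound exceeds the trivial one by more than $2$. Our main result is that the excess tends to infinity.

\begin{theorem}\label{thm:main}
Let $D_1$ and $D_2$ be oriented graphs with inversion numbers $k$ and $\ell$, in either order, where $k\le\ell$. Then
\[
\inv(D_1\to D_2)\ge\ell+\left(\tfrac12-o(1)\right)\log^2k,
\]
where the $o(1)$ term depends only on $k$ and tends to zero as $k\to\infty$.
\end{theorem}

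We prove this by relating dijoins to $\inv(n)$, the largest inversion number of a tournament on $n$ vertices.

\begin{theorem}\label{thm:reduction}
If $D_1$ and $D_2$ have inversion numbers $k$ and $\ell$, in either order, where $1\le k\le\ell$, then
\[
\inv(D_1\to D_2)\ge\ell+\big(k-\inv(k)\big)-2.
\]
\end{theorem}

The known bounds on $\inv(n)$, for large $n$, are
\begin{equation}\label{eq:known}
n-\sqrt{2n\log n}\le\inv(n)\le n-\log(n+1);
\end{equation}
see~\cite{APSSW,AHHKNRV}. Most of our work goes into improving the second of these.

\begin{theorem}\label{thm:invn}
We have $\inv(n)\le n-\frac12\log^2n+O(\log n\log\log n)$.
\end{theorem}

Theorem~\ref{thm:main} is immediate from Theorems~\ref{thm:reduction} and~\ref{thm:invn}. We have not closed the gap between Theorem~\ref{thm:main} and~\eqref{eq:construction}. By Theorem~\ref{thm:reduction}, the error term in~\eqref{eq:construction} is optimal if the one in the lower bound of~\eqref{eq:known} is.

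Our last result concerns the \emph{join} $[D_1,\dots,D_t]=D_1\to\dots\to D_t$. In view of~\eqref{eq:construction}, one might expect that repeated dijoins could save more and more. In fact, the total saving is never more than a factor of two. Let $f(k_1,\dots,k_t)$ be the minimum of $\inv([D_1,\dots,D_t])$ over all oriented graphs with $\inv(D_i)=k_i$ for each $i$.

\begin{theorem}\label{thm:joins}
Let $t\ge2$, and let $k_1,\dots,k_t$ be non-negative integers with sum $s$.
\begin{enumerate}
\item We have $f(k_1,\dots,k_t)\ge s/2$. More precisely, $f(k_1,\dots,k_t)\ge\frac12\sum_i(k_i+\gamma(k_i))$ for a non-negative function $\gamma$, independent of $t$, with $\gamma(k)\ge(\frac12-o(1))\log^2k$.
\item For fixed $t$, as $s\to\infty$,
\[
f(k_1,\dots,k_t)=\max\{s/2,k_1,\dots,k_t\}+O\big(\sqrt{s\log s}\big).
\]
\end{enumerate}
\end{theorem}

All the proofs use the tournament minimum rank of~\cite{BJMO}, which we recall in Section~\ref{sec:prelim}. Section~\ref{sec:euler} develops a correspondence between matrices of low rank and Euler tours, and uses it to prove Theorem~\ref{thm:invn}. Theorems~\ref{thm:reduction} and~\ref{thm:joins} are proved in Sections~\ref{sec:dijoin} and~\ref{sec:joins}, and Section~\ref{sec:open} lists what remains open.

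\section{Preliminaries}\label{sec:prelim}

All linear algebra is over $\F_2$. For a matrix $M$, we write $M[S,R]$ for the submatrix with rows $S$ and columns $R$, and $M[S]$ for $M[S,S]$. We put $\nul(M)=\dim\ker M$. If $A$ is non-singular, then block elimination gives the Schur complement formula
\begin{equation}\label{eq:schur}
\rank\begin{bmatrix}A&C\\C'&B\end{bmatrix}=\rank(A)+\rank(B+C'A^{-1}C).
\end{equation}

Passing to a subgraph cannot increase the inversion number, and every oriented graph extends to a tournament on the same vertex set with the same inversion number~\cite[Proposition~2.2]{BJMO}. Applying the second fact to a join gives the following.

\begin{observation}\label{obs:extend}
For all oriented graphs $D_1,\dots,D_t$ there are tournaments $D_1^*,\dots,D_t^*$ with $\inv(D_i^*)\ge\inv(D_i)$ for each $i$ and $\inv([D_1^*,\dots,D_t^*])=\inv([D_1,\dots,D_t])$.
\end{observation}

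Let $D$ be a tournament on $V$ and let $\prec$ be a linear order on $V$. A symmetric $V\times V$ matrix $M$ \emph{takes $D$ to $\prec$} if, for distinct $u$ and $v$, we have $M_{uv}=1$ exactly when the edge between $u$ and $v$ points backwards in $\prec$. The diagonal of $M$ is unrestricted. A matrix that takes $D$ to some order is a \emph{decycling matrix} for $D$, and the \emph{tournament minimum rank} $\tmr(D)$ is the least rank of such a matrix. The next result was deduced in~\cite{BJMO} from work of Buchanan, Purcell and Rombach~\cite{BPR}.

\begin{lemma}[{\cite[Corollary~3.2]{BJMO}}]\label{lem:tmr}
Every tournament $D$ satisfies $\tmr(D)\le\inv(D)\le\tmr(D)+1$. If $\inv(D)=\tmr(D)+1$, then all decycling matrices for $D$ of minimum rank have zero diagonal.
\end{lemma}

In particular, $\inv(D)\le\rank(M)$ for every decycling matrix $M$ with a non-zero diagonal entry. The quantity that governs our bounds is
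\[
\nu(n)=n-\max\{\tmr(D):D\text{ is a tournament on $n$ vertices}\}.
\]
We have $0\le\nu(n)\le n$, with $\nu(n)=n$ for $n\le2$. By Lemma~\ref{lem:tmr},
\begin{equation}\label{eq:nuinv}
\nu(n)-1\le n-\inv(n)\le\nu(n).
\end{equation}

\begin{proposition}\label{prop:monotone}
The function $\nu$ is non-decreasing.
\end{proposition}

\begin{proof}
Let $D$ have $n+1$ vertices, let $v$ be one of them, and let $w$ be the indicator vector of $v$ and its out-neighbours. Inverting this set gives a tournament $D'$ in which $v$ is a sink. Take a decycling matrix for $D'-v$ of rank at most $n-\nu(n)$, extend it by a zero row and column, and add $ww^T$. The result is a decycling matrix for $D$ of rank at most $n+1-\nu(n)$.
\end{proof}

We can also apply the definition of $\nu$ to a tournament whose vertices are intervals of an order.

\begin{lemma}\label{lem:intervals}
Suppose that $M$ takes $D$ to $\prec$. Let $I_1\prec\dots\prec I_m$ be intervals, possibly empty, which partition an initial segment of $\prec$, and let $E$ be the matrix whose $i$th row is the indicator vector of $I_i$. Then for every symmetric $m\times m$ matrix $N$,
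\[
\tmr(D)\le\rank(M+E^TNE)+m-\nu(m).
\]
\end{lemma}

\begin{proof}
Let $H$ be the tournament on $[m]$ that $N$ takes to the usual order. Choose $N'$ of rank at most $m-\nu(m)$ that takes $H$ to some order $\prec'$. For $i<j$, we have $(N+N')_{ij}=1$ exactly when $j\prec'i$. So adding $E^T(N+N')E$ to $M$ rearranges the intervals according to $\prec'$, and reverses the order within some of them. Thus $(M+E^TNE)+E^TN'E$ is a decycling matrix for $D$, and it has at most the stated rank.
\end{proof}

\section{Decycling matrices and Euler tours}\label{sec:euler}

In this section we prove Theorem~\ref{thm:invn}. Roughly speaking, we order half of the vertices so as to create about $\log n$ kernel vectors, while leaving the order of the other half free. We then repeat the argument on the other half. The precise statement is as follows.

\begin{proposition}\label{prop:recursion}
For all integers $m\ge0$ and $j\ge1$,
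\[
\nu(2m+2^{j+3})\ge\nu(m)+j-\lceil\log j\rceil.
\]
\end{proposition}

We first check that this recursion is enough.

\begin{proof}[Proof of Theorem~\ref{thm:invn}]
Put $n_j=j2^{j+3}$, so that $n_0=0$ and $n_j=2n_{j-1}+2^{j+3}$. By Proposition~\ref{prop:recursion},
\[
\nu(n_j)\ge\sum_{i=1}^j\big(i-\lceil\log i\rceil\big)=\tfrac12j^2-O(j\log j).
\]
For large $n$, the integer $j=\lfloor\log n-\log\log n\rfloor-3$ satisfies $n_j\le n$. Hence Proposition~\ref{prop:monotone} gives
\begin{equation}\label{eq:nu}
\nu(n)\ge\tfrac12\log^2n-O(\log n\log\log n),
\end{equation}
and the theorem follows from~\eqref{eq:nuinv}.
\end{proof}

For the rest of the section, $D$ is a tournament on $V$.

\subsection{Kernel vectors from Euler tours}

Connections between circuits in Eulerian graphs and nullity over $\F_2$ are classical; see Cohn and Lempel~\cite{CL} and Bouchet~\cite{Bou}. The one we need is elementary.

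A \emph{labelling} is a map $z\colon V\to\F_2^d$. We regard it also as a $d$-tuple of vectors in $\F_2^V$, and write $K(z)$ for the span of these vectors. For $v\in V$, let
\[
y_v(z)=\sum_{u\,:\,uv\in E(D)}z_u
\]
be the sum of the labels of the in-neighbours of $v$. We use the same notation for a single vector, which is the case $d=1$. If $M$ takes $D$ to $\prec$ and $u\ne v$, then $M_{vu}=1$ if and only if exactly one of $uv\in E(D)$ and $u\prec v$ holds. Therefore
\begin{equation}\label{eq:row}
\sum_{u\in V}M_{vu}z_u=y_v(z)+\sum_{u\prec v}z_u+M_{vv}z_v.
\end{equation}

Let $G_z$ be the multigraph with vertex set $\F_2^d$ that has, for each $v\in V$, an edge $e_v$ joining $y_v(z)$ to $y_v(z)+z_v$. A loop contributes two to the degree of its vertex. For $R\subseteq V$, call $z$ \emph{$R$-good} if $G_z$ is connected, all its degrees are even, and $z_v=y_v(z)=0$ for every $v\in R$.

\begin{lemma}\label{lem:euler}
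Let $d\ge1$ and let $z\colon V\to\F_2^d$ be $R$-good. Then $\dim K(z)=d$, and there is a matrix $M$ with $K(z)\subseteq\ker M$ that takes $D$ to an order in which $V\setminus R$ precedes $R$.
\end{lemma}

\begin{proof}
As $G_z$ is connected, the labels $z_v$ span $\F_2^d$, and so $\dim K(z)=d$. The edges $e_v$ with $v\in R$ are loops at $0$, so $G_z$ has an Euler tour that starts at $0$ and uses these edges last. Let $\prec$ be the order in which the tour uses the edges. Traversing $e_u$ adds $z_u$ to the current position, so the tour is at $\sum_{u\prec v}z_u$ just before it traverses $e_v$. This point is an end of $e_v$, and so equals $y_v(z)+\varepsilon_vz_v$ for some $\varepsilon_v\in\F_2$. Let $M$ be the matrix that takes $D$ to $\prec$ and has diagonal entries $M_{vv}=\varepsilon_v$. Then~\eqref{eq:row} vanishes for every $v$.
\end{proof}

\subsection{Finding a good labelling}

We will make the degrees even by imposing linear conditions, one coordinate at a time. To make $G_z$ connected, we reserve many edges that have one end at $0$ and whose other ends we can control.

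\begin{lemma}\label{lem:star}
Let $W$ be a subspace of $\F_2^V$. There are a subspace $W'\subseteq W$, a set $I\subseteq V$ with $|I|\ge\frac13\dim W$, and scalars $(\varepsilon_v)_{v\in I}$ such that
\begin{enumerate}
\item the restriction map $W'\to\F_2^I$ is onto, and
\item $y_v(x)=\varepsilon_vx_v$ for all $x\in W'$ and $v\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $T\subseteq V$ such that restriction to $T$ is a bijection $W\to\F_2^T$, and use it to identify the two spaces. There is a $T\times T$ matrix $B$ with $y_v(x)=(Bx)_v$ for all $x\in W$ and $v\in T$. Choose disjoint sets $P,Q\subseteq T$ of the same size such that $B[P,Q]$ is non-singular, with this size as large as possible (it may be zero). Let $U=T\setminus(P\cup Q)$. One of $P$ and $U$ has size at least $|T|/3$.

Suppose that $|P|\ge|T|/3$. Take $I=P$, $W'=\{x:(Bx)_P=0\}$ and $\varepsilon_v=0$. Any values on $P\cup U$ extend to a member of $W'$, by solving for $x_Q$, so both conditions hold.

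Otherwise, take $I=U$ and $W'=\{x:x_P=0,\ (Bx)_P=0\}$. Every $x_U$ extends to a member of $W'$, with $x_Q=B[P,Q]^{-1}B[P,U]x_U$. This member satisfies $(Bx)_U=\Lambda x_U$, where
\[
\Lambda=B[U]+B[U,Q]\,B[P,Q]^{-1}B[P,U].
\]
If $\Lambda_{uu'}=1$ for distinct $u,u'\in U$, then $B[P\cup\{u\},Q\cup\{u'\}]$ is non-singular by~\eqref{eq:schur}, contrary to the choice of $P$ and $Q$. So $\Lambda$ is diagonal, and we may take $\varepsilon_v=\Lambda_{vv}$.
\end{proof}

The reserved edges will reach more than half of the vertices of $G_z$. To reach all of them we pass to a quotient, using a standard density-squaring argument (compare~\cite{ADMPT}).

\begin{lemma}\label{lem:quotient}
Let $j\ge1$ and $d=j-\lceil\log j\rceil$. If $X\subseteq\F_2^j$ and $|X|>2^{j-1}$, then there is a linear map $\pi\colon\F_2^j\to\F_2^d$ with $\pi(X)=\F_2^d$.
\end{lemma}

\begin{proof}
Suppose that a subset of $\F_2^r$, where $r\ge1$, has complement $Y$ of density $\beta$. Since $\sum_{h\ne0}|Y\cap(Y+h)|=|Y|(|Y|-1)$, some $h\ne0$ satisfies $|Y\cap(Y+h)|\le\beta^22^r$. The image of the subset in $\F_2^r/\langle h\rangle$ misses only the cosets contained in $Y$, and these have density at most $\beta^2$. Apply this $\lceil\log j\rceil$ times, starting from $X$ with $\beta<1/2$. The final image lies in a space of dimension $d\le j$, and its complement has density less than $2^{-j}$. So the complement is empty.
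\end{proof}

\begin{lemma}\label{lem:labelling}
Let $j\ge1$ and $d=j-\lceil\log j\rceil$. If $R\subseteq V$ and $|V|\ge2|R|+6\cdot2^j$, then there is an $R$-good labelling $V\to\F_2^d$.
\end{lemma}

\begin{proof}
The space
\[
W=\{x\in\F_2^V:x_v=y_v(x)=0\text{ for all }v\in R\}
\]
has dimension at least $6\cdot2^j$. Take $W'$ and $I$ from Lemma~\ref{lem:star}, and shrink $I$ so that $|I|=2^{j+1}$. Fix a map $g\colon I\to\F_2^j$ that takes every value exactly twice.

We choose $x^1,\dots,x^j\in W'$ in turn, so that the multigraph $G_i$ of the labelling $(x^1,\dots,x^i)$ has even degrees. This holds for $G_0$, which has a single vertex. Associate the linear functionals $x\mapsto y_v(x)$ and $x\mapsto y_v(x)+x_v$ with the two ends of $e_v$. An end with functional $\phi$ then lies at the vertex $(\phi(x^1),\dots,\phi(x^i))$ of $G_i$.

Suppose that $x^1,\dots,x^{i-1}$ have been chosen. For $a\in\F_2^{i-1}$, let $\phi_a$ be the sum of the functionals of all the ends that lie at $a$ in $G_{i-1}$. Let
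\[
W_i=\{x\in W':\phi_a(x)=0\text{ for all }a\in\F_2^{i-1}\}.
\]
For any choice of $x^i\in W_i$, each vertex $(a,1)$ has even degree in $G_i$. So does $(a,0)$, because the two degrees add up to the degree of $a$ in $G_{i-1}$. The restriction of $W_i$ to $I$ has codimension at most $2^{i-1}$ in $\F_2^I$, so it projects onto all of $\F_2^{I'}$ for some $I'\subseteq I$ with $|I\setminus I'|\le2^{i-1}$. We choose $x^i\in W_i$ to agree on $I'$ with the $i$th coordinate of $g$.

Let $z=(x^1,\dots,x^j)$. Then $z_v=g(v)$ for all but at most $2^j-1$ vertices $v\in I$. As $g$ takes each value twice, $X=\{z_v:v\in I\}$ has more than $2^{j-1}$ elements. Take $\pi$ from Lemma~\ref{lem:quotient} and let $z'=\pi\circ z$.

Each degree in $G_{z'}$ is a sum of degrees in $G_z$, and so is even. For $v\in I$ we have $y_v(z')=\varepsilon_vz'_v$, so $e_v$ joins $0$ to $z'_v$. These labels cover $\F_2^d$, and hence $G_{z'}$ is connected. Finally, $z'_v=y_v(z')=0$ for $v\in R$, because every $x^i$ lies in $W$.
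\end{proof}

\subsection{Ordering the remaining vertices}

It remains to show that the nullity gained by ordering $R$ can be added to the nullity we already have. The obstacle is that $M[V\setminus R]$ may have kernel vectors that are not kernel vectors of $M$. We remove these at a small cost.

\begin{lemma}\label{lem:add}
Let $V=S\cup R$ be a partition, and let $K$ be a $d$-dimensional space of vectors supported on $S$, where $|R|\ge2^d$. Suppose that some matrix $M$ with $K\subseteq\ker M$ takes $D$ to an order in which $S$ precedes $R$. Then
\[
|V|-\tmr(D)\ge d+\nu(|R|-2^d).
\]
\end{lemma}

\begin{proof}
Among all such matrices, choose $M$ with $\nul(M[S])$ as small as possible.

\begin{claim}\label{cl:small}
$\nul(M[S])\le2^d$.
\end{claim}

\begin{proof}
List $S$ in order as $v_1,\dots,v_s$, and let $p_i(x)=x_{v_1}+\dots+x_{v_i}$ for $0\le i\le s$. Call two indices $i,i'$ equivalent if $p_i$ and $p_{i'}$ agree on $K$. There are at most $2^d$ equivalence classes.

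Suppose that $i<i'$ are equivalent and that $p_i(x)\ne p_{i'}(x)$ for some $x\in\ker M[S]$. Let $w$ be the indicator vector of $\{v_{i+1},\dots,v_{i'}\}$, so $w^Tx=1$ and $w$ is orthogonal to $K$. The matrix $M'=M+ww^T$ has $K$ in its kernel, and it takes $D$ to the same order as $M$ with this interval reversed. If $u\in\ker M'[S]$, then $M[S]u=(w^Tu)w$. Multiplying by $x^T$ gives $w^Tu=0$, and hence $u\in\ker M[S]$ and $u\ne x$. Thus $\ker M'[S]$ is a proper subspace of $\ker M[S]$, contradicting the choice of $M$.

So for $x\in\ker M[S]$, the value $p_i(x)$ depends only on the class of $i$. These values determine $x$, and the claim follows.
\end{proof}

We now enlarge $S$. Note that replacing the block $M[V\setminus S]$ by any other decycling matrix for $D-S$ gives a decycling matrix for $D$. The set $S$ still comes first, and the columns indexed by $S$ do not change.

Suppose that there are $x\in\ker M[S]$ and $v\notin S$ with $M[\{v\},S]x=1$. Change $M[V\setminus S]$ so that $v$ is the first vertex after $S$. If $(u,c)\in\ker M[S\cup\{v\}]$, then
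\[
M[S]u+cM[S,\{v\}]=0,
\]
and multiplying by $x^T$ gives $c=0$. It follows that $u\in\ker M[S]$ and $M[\{v\},S]u=0$, so $u\ne x$. Therefore adding $v$ to $S$ strictly decreases $\nul(M[S])$. The space $K$ remains inside $\ker M$.

By Claim~\ref{cl:small}, this process stops after at most $2^d$ steps. Let $S'$ be the final set, and put $R'=V\setminus S'$ and $A=M[S']$. Then $|R'|\ge|R|-2^d$ and $\nul(A)\ge d$. Also $\ker A\subseteq\ker M[R',S']$, so $M[R',S']=YA$ for some matrix $Y$. For every decycling matrix $B$ for $D[R']$, the matrix
\[
\begin{bmatrix}A&AY^T\\YA&B\end{bmatrix}
\]
is a decycling matrix for $D$ of rank $\rank(A)+\rank(B+YAY^T)$. Let $H$ be obtained from $D[R']$ by reversing the edges at which $YAY^T$ has a $1$. As $B$ varies, $B+YAY^T$ runs through all decycling matrices for $H$. Hence
\[
\tmr(D)\le\rank(A)+\tmr(H)\le|S'|-d+|R'|-\nu(|R'|),
\]
and Proposition~\ref{prop:monotone} finishes the proof.
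\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recursion}]
Let $|V|=2m+2^{j+3}$ and $d=j-\lceil\log j\rceil$, noting that $1\le d\le j$. Choose $R\subseteq V$ of size $m+2^j$. Then $|V|=2|R|+6\cdot2^j$, so Lemma~\ref{lem:labelling} gives an $R$-good labelling $z\colon V\to\F_2^d$. By Lemma~\ref{lem:euler}, we may apply Lemma~\ref{lem:add} with $K=K(z)$. This yields
\[
|V|-\tmr(D)\ge d+\nu(|R|-2^d)\ge d+\nu(m).\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:reduction}}\label{sec:dijoin}

Both theorems come from the following inequality for tournaments. Since $\nu(1)=1$ and $\nu(2)=2$, it includes the additivity of $\tmr$ when one factor has $\tmr$ at most $2$, which was shown in~\cite{WYL,BG}.

\begin{lemma}\label{lem:dijoin}
For all tournaments $D_1$ and $D_2$, both $\tmr(D_1\to D_2)$ and $\tmr(D_2\to D_1)$ are at least $\tmr(D_2)+\nu(\tmr(D_1))$.
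\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:reduction}]
By Observation~\ref{obs:extend} and Lemma~\ref{lem:tmr}, the dijoin has the same inversion number as a dijoin of two tournaments whose tournament minimum ranks are at least $k-1$ and $\ell-1$. Lemma~\ref{lem:dijoin} and Proposition~\ref{prop:monotone} give
\[
\inv(D_1\to D_2)\ge\ell-1+\nu(k-1).
\]
Theorem~\ref{thm:main} follows from~\eqref{eq:nu}. Theorem~\ref{thm:reduction} follows because $\nu(k-1)\ge k-1-\inv(k-1)\ge k-1-\inv(k)$.
\end{proof}

To prove Lemma~\ref{lem:dijoin}, we use the staircase form of a decycling matrix from~\cite{BJMO}. We then take a Schur complement, as proposed by Behague and Gaudart-Wifling~\cite[Section~6]{BG}. They observed that this complement need not be a decycling matrix for $D_2$. The new point is that Lemma~\ref{lem:intervals} repairs it using less rank than was removed.

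\begin{proof}[Proof of Lemma~\ref{lem:dijoin}]
Reversing every edge of a tournament does not change its decycling matrices, so it is enough to consider $D_1\to D_2$. Let $V_i=V(D_i)$, and let $M$ be a matrix of rank $\tmr(D_1\to D_2)$ that takes $D_1\to D_2$ to an order $\prec$. Put $a=\rank(M[V_1])$, so $a\ge\tmr(D_1)$. We may assume that $a\ge1$.

Let $U=\{u_1\prec\dots\prec u_a\}$ index a basis of the row space of $M[V_1]$. By symmetry, $U$ also indexes a basis of the column space, so $A=M[U]$ is non-singular. Let $B=M[V_2]$ and $C=M[U,V_2]$.

Let $I_1$ be the set of vertices of $V_2$ before $u_1$. For $2\le i\le a$, let $I_i$ be the set of vertices of $V_2$ between $u_{i-1}$ and $u_i$. Let $E$ be the $a\times V_2$ matrix whose rows are the indicator vectors of these sets. For $w\in V_2$, we have $M_{u_iw}=1$ exactly when $w\prec u_i$. Thus $C=LE$, where $L$ is the $a\times a$ matrix with ones on and below the diagonal and zeros above it. Setting $N=L^TA^{-1}L$, we obtain from~\eqref{eq:schur} that
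\[
\rank(M)\ge\rank(M[U\cup V_2])=a+\rank(B+E^TNE).
\]
The matrix $B$ takes $D_2$ to the restriction of $\prec$. So Lemma~\ref{lem:intervals} gives
\[
\tmr(D_2)\le\rank(B+E^TNE)+a-\nu(a)\le\rank(M)-\nu(\tmr(D_1)).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:joins}}\label{sec:joins}

\subsection{The lower bound}

We prove the first part of the theorem with
\[
\gamma(k)=\max\{0,\ \nu(\lfloor k/2\rfloor)-2\},
\]
which grows as required by~\eqref{eq:nu}. The idea is to compute the nullity of a decycling matrix twice, going through the factors once in each direction.

\begin{proof}[Proof of Theorem~\ref{thm:joins}(1)]
Since $k+\gamma(k)$ is increasing, Observation~\ref{obs:extend} lets us assume that the $D_i$ are tournaments, with non-empty vertex sets $V_i$. Let $M$ take $[D_1,\dots,D_t]$ to an order $\prec$. For $u\in V_i$ and $v\in V_j$ with $i<j$, we have $M_{uv}=1$ exactly when $v\prec u$.

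Write $V_{<i}=V_1\cup\dots\cup V_{i-1}$ and $V_{>i}=V_{i+1}\cup\dots\cup V_t$, and split vectors according to $(V_{<i},V_i,V_{>i})$. Define
\begin{align*}
P_i&=\{x\in\F_2^{V_i}:(0,x,w)\in\ker M\text{ for some }w\},\\
Q_i&=\{x\in\F_2^{V_i}:(w',x,0)\in\ker M\text{ for some }w'\}.
\end{align*}
Each of the sequences $(P_i)$ and $(Q_i)$ lists the successive quotients of a filtration of $\ker M$. So $\sum_i\dim P_i=\sum_i\dim Q_i=\nul(M)$. Taking codimensions in $\F_2^{V_i}$, we get
\[
2\rank(M)=\sum_{i=1}^t(\codim P_i+\codim Q_i).
\]
By Lemma~\ref{lem:tmr}, it suffices to show that the $i$th term is at least $k+\gamma(k)$, where $k=\inv(D_i)$.

Fix $i$, and write $P=P_i$, $Q=Q_i$ and $A=M[V_i]$. A \emph{run} is a maximal interval of $\prec$ contained in $V_i$. Suppose that there are $m$ runs, and let $E$ be the $m\times V_i$ matrix whose rows are their indicator vectors. Let $Z=\ker E$, which has codimension $m$, and let $c=\dim A(Z)$.

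\begin{claim}\label{cl:codim}
$\codim P+\codim Q\ge m+2c-1$.
\end{claim}

\begin{proof}
Two vertices in the same run have the same row in $M[V_i,V_{<i}\cup V_{>i}]$. So if $x\in P\cup Q$, then $Ax$ is constant on each run and is therefore orthogonal to $Z$. As $A$ is symmetric, $x$ is orthogonal to $A(Z)$. Hence $\codim(P+Q)\ge c$.

Now let $x\in P\cap Q$ have coordinate sum zero, and take $(0,x,w)$ and $(w',x,0)$ in $\ker M$. We will show that $x\in Z\cap\ker A$. For a position $p$ in the order $\prec$ (a vertex, or a gap before or after a vertex), let $\alpha(p)$ be the sum of the entries of $w'$ after $p$. Let $\beta(p)$ and $\xi(p)$ be the sums of the entries of $w$ and of $x$, respectively, before $p$. If $p$ is not a vertex of $V_i$, then $\xi(p)$ is also the sum of the entries of $x$ after $p$. Reading off rows of $M$ gives
\begin{align*}
(Ax)_v&=\alpha(v)=\beta(v)&&\text{for }v\in V_i,\\
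\xi(u)&=\beta(u)&&\text{for }u\in V_{<i},\\
\xi(u)&=\alpha(u)&&\text{for }u\in V_{>i}.
\end{align*}

Fix a run, and let $\lambda$ be the value of $Ax$ on it. If $p$ is the gap at either end of the run, then $\alpha(p)=\beta(p)=\lambda$. We check that $\xi(p)=\lambda$ as well. If the vertex $u$ on the other side of $p$ lies in $V_{<i}$, then $\xi(p)=\xi(u)=\beta(u)=\beta(p)$. If it lies in $V_{>i}$, the same holds with $\alpha$ in place of $\beta$. If $p$ is the start of the whole order then $\xi(p)=0=\beta(p)$, and if it is the end then $\xi(p)=0=\alpha(p)$.

So $\xi$ takes the same value at both ends of each run, which means that $x\in Z$. It follows that $\xi$ vanishes at the ends of all runs. Thus every $\lambda$ is zero, and $Ax=0$.

The space $Z\cap\ker A$ has codimension $m+c$, so $\codim(P\cap Q)\ge m+c-1$. The claim follows from $\codim P+\codim Q=\codim(P+Q)+\codim(P\cap Q)$.
\end{proof}

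\begin{claim}\label{cl:upper}
$k\le m+c$ and $\tmr(D_i)\le m+2c-\nu(m)$.
\end{claim}

\begin{proof}
Let $J$ be the all-ones matrix. Both $A$ and $A+J$ are decycling matrices for $D_i$. Since $J$ vanishes on $Z$, both have rank at most $m+c$. One of them has a non-zero diagonal entry, so $k\le m+c$ by Lemma~\ref{lem:tmr}.

Next, choose $F$ with $EF=I$, and put $\Pi=FE$ and $N=F^TAF$. The columns of $I+\Pi$ lie in $Z$, so $A(I+\Pi)$ and its transpose have rank at most $c$. Therefore
\[
A+E^TNE=A(I+\Pi)+(I+\Pi)^TA\Pi
\]
has rank at most $2c$. Now apply Lemma~\ref{lem:intervals} to the runs.
\end{proof}

Put $\sigma=m+2c-1$. By Claim~\ref{cl:upper} and Lemma~\ref{lem:tmr},
\[
\sigma\ge k+c-1\qquad\text{and}\qquad\sigma\ge k+\nu(m)-2.
\]
As $k\le m+c$, either $m\ge k/2$ or $c\ge k/2\ge\nu(\lfloor k/2\rfloor)$. In both cases $\sigma\ge k+\nu(\lfloor k/2\rfloor)-2$. The two inequalities also give $\sigma\ge k$ if $c\ge1$ or $m\ge2$. In the remaining case $c=0$ and $m=1$, Claim~\ref{cl:upper} shows that $\tmr(D_i)=0$, so $k=0=\sigma$. Hence $\sigma\ge k+\gamma(k)$, and Claim~\ref{cl:codim} completes the proof.
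\end{proof}

\subsection{The construction}

The second part of Theorem~\ref{thm:joins} uses the pairs of tournaments found by Behague and Cromwell, one for each pair of factors. For a symmetric $n\times n$ matrix $B$, let $T(B)$ be the tournament on $[n]$ that $B$ takes to the usual order. Let $L$ be the $n\times n$ matrix with ones on and below the diagonal and zeros above it.

\begin{lemma}[{\cite[Proposition~3.1]{BC}}]\label{lem:pair}
If $B$ is a non-singular symmetric $n\times n$ matrix, then $\tmr\big(T(LB^{-1}L^T)\to T(B)\big)\le n$.
\end{lemma}

As noted in~\cite[Section~3]{BC}, the map $B\mapsto LB^{-1}L^T$ permutes the non-singular symmetric matrices, and these make up at least a third of all symmetric matrices. So if $B$ is chosen uniformly among them, each of the two tournaments in Lemma~\ref{lem:pair} takes any given value with probability at most $3\cdot2^{-\binom n2}$. We also need a simple estimate for random matrices.

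\begin{lemma}\label{lem:random}
Let $M=\left[\begin{smallmatrix}A&C\\C^T&B\end{smallmatrix}\right]$, where the symmetric matrix $A$ and the matrix $C$ are fixed, and $B$ is a uniformly random symmetric matrix. For every integer $d\ge1$, the probability that $\nul(M)\ge\nul(A)+d$ is at most $4\cdot2^{-d^2/2}$.
\end{lemma}

\begin{proof}
Let $Y$ be the space of vectors $y$ for which $Cy$ lies in the image of $A$, and let $r=\dim Y$. For $y,y'\in Y$, choose $x,x'$ with $Ax=Cy$ and $Ax'=Cy'$, and put $b(y,y')=y^TBy'+x^TAx'$. This does not depend on the choice of $x$ and $x'$, and $b$ is a uniformly random symmetric bilinear form on $Y$. If $(x,y)\in\ker M$, then $y\in Y$ and $b(y,y')=(By+C^Tx)^Ty'=0$ for all $y'\in Y$. So $\nul(M)-\nul(A)$ is at most the dimension of the radical of $b$. There are at most $4\cdot2^{d(r-d)}$ subspaces of $Y$ of dimension $d$, and each lies in the radical with probability $2^{-dr+\binom d2}$. A union bound gives the result.
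\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joins}(2)]
The lower bound follows from the first part and the trivial bound $f(k_1,\dots,k_t)\ge k_i$. For the upper bound, let $s$ be large, and put
\[
\Delta=\big\lceil3t\sqrt{s\log s}\,\big\rceil\qquad\text{and}\qquad h=\max\{\lceil s/2\rceil,k_1,\dots,k_t\}+t\Delta\le2s.
\]
Since $t\ge2$, we can partition $[2h]$ into consecutive intervals $J_1,\dots,J_t$ with $k_i+\Delta\le|J_i|\le h$. For $i<j$, let $n_{ij}=n_{ji}$ be the number of $x\in[h]$ with $x\in J_i$ and $x+h\in J_j$. No interval contains both $x$ and $x+h$. So $\sum_{i<j}n_{ij}=h$, and $\sum_{j\ne i}n_{ij}=|J_i|$ for each $i$.

Independently for each $i<j$, apply Lemma~\ref{lem:pair} to a uniformly random non-singular symmetric matrix of order $n_{ij}$. This gives tournaments $T_{ij}$ and $T_{ji}$, possibly empty, with $\tmr(T_{ij}\to T_{ji})\le n_{ij}$. Let $D_i$ be the join of the $T_{ij}$ with $j\ne i$.

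The tournament $[D_1,\dots,D_t]$ is a join of $t(t-1)$ pieces. Rearrange them so that $T_{ij}$ is immediately followed by $T_{ji}$ for all $i<j$. The rearranged join has a block diagonal decycling matrix of rank at most $h$. The rearrangement itself reverses edges according to a matrix that is constant on each pair of pieces, and so has rank less than $t^2$. By Lemma~\ref{lem:tmr},
\[
\inv([D_1,\dots,D_t])\le h+t^2.
\]

Fix $i$, and let $n=|J_i|\le2s$. We bound the probability that $\tmr(D_i)\le n-\Delta$. The pieces of $D_i$ are independent, so at the cost of a factor $3^t$ we may take them to be uniformly random tournaments. Fix an order on $V(D_i)$, and let $M$ be the matrix that takes $D_i$ to this order and has a uniformly random diagonal. The blocks of $M$ between different pieces are fixed, while the diagonal blocks are independent uniformly random symmetric matrices.

Add the pieces one at a time. If $\nul(M)\ge\Delta$, then some piece raises the nullity by at least $\Delta/t$. By Lemma~\ref{lem:random}, this has probability at most $4t\cdot2^{-4s\log s}$. Summing over all orders and diagonals, the probability that $\tmr(D_i)\le n-\Delta$ is at most
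\[
3^t\cdot n!\,2^n\cdot4t\cdot2^{-4s\log s}=o(1).
\]

Hence there is an outcome in which $\inv(D_i)\ge k_i$ for every $i$. Deleting an edge lowers the inversion number by at most one, so we may delete edges until $\inv(D_i)=k_i$. This does not increase the inversion number of the join, and thus $f(k_1,\dots,k_t)\le h+t^2$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} and the construction~\eqref{eq:construction} show that
\[
\left(\tfrac12-o(1)\right)\log^2k\le f(k,k)-k\le O\big(\sqrt{k\log k}\big).
\]
The main problem left open is to find the true order of growth. By Theorem~\ref{thm:reduction}, a positive answer to the following question would settle it.

\begin{question}\label{q:sqrt}
Is there a constant $c>0$ such that $\inv(n)\le n-c\sqrt{n\log n}$ for all large $n$?
\end{question}

Even a saving of $n^c$ appears to need a new idea. Each round of our argument fixes the order of at least half of the remaining vertices, and it gains at most $\log n$ kernel vectors because the number of parity conditions doubles with each one. A similar gap between logarithmic and square-root bounds occurs for independent sets in vertex-minors~\cite{AFFMP}.

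We also do not know whether Theorem~\ref{thm:reduction} has a converse. Lemma~\ref{lem:pair} gives a partner for a tournament of large inversion number, but it is only for random choices that the partner is known to have large inversion number too.

\begin{question}
Is $f(k,k)-k=O(k-\inv(k))$?
\end{question}

A positive answer would show that the dijoin problem and the extremal problem for $\inv(n)$ have the same answer up to a constant factor, whatever the answer to Question~\ref{q:sqrt} may be.

\end{document}
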